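\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[hmarginratio=1:1]{geometry}

\theoremstyle{plain}
\newtheorem*{claim*}{Claim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Open Problem}

\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{The Hilbert basis theorem for generalised power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a ring $R$ and a strictly ordered commutative monoid $M$, the ring $R[[M]]$ of {\em generalised power series} consists of the formal sums with artinian and narrow support. We determine the monoids $M$ for which $R[[M]]$ is left noetherian whenever $R$ is: they are those whose admissible congruences are all uniformly finitely generated. This condition is already necessary for $K[[M]]$ to be noetherian for one sufficiently large field $K$. It can fail for finitely generated $M$.
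\end{abstract}

\maketitle

\section{Introduction}

A commutative monoid $M$, written additively, is {\em strictly ordered} if it carries a partial order in which $a<b$ implies $a+c<b+c$. For a ring $R$, the ring $R[[M]]$ of {\em generalised power series} consists of the formal sums $\sum_{a\in M}r_ax^a$ whose support contains no infinite descending chain and no infinite antichain. Monoid rings, ordinary power series rings and rings of Hahn series are special cases.

For the trivial order, $R[[M]]$ is the monoid ring, and it is well understood when this is noetherian. Budach \cite{Budach} and R\'edei \cite{Redei} proved that $M$ is finitely generated exactly when all its congruences are. As a consequence, a non-zero monoid ring $R[M]$ is left noetherian if and only if $R$ is left noetherian and $M$ is finitely generated; see \cite{Gilmer}.

The problem for arbitrary orders was taken up by Ribenboim in 1992 \cite{Ribenboim}. He showed that if $M$ is cancellative and $R[[M]]\neq0$ is left noetherian, then $M$ is the sum of a finitely generated monoid and a group. He proved the converse, for left noetherian $R$, when $M$ is also narrow and torsion-free. Brookfield \cite{Brookfield}, who describes the problem as one of the hardest concerning these rings, solved it when $0\leq a$ for all $a\in M$. In that case the condition on $M$ is again finite generation, and the proof passes through a chain condition on congruences. There are further results for positively ordered monoids in \cite{Lim, Liu}. To our knowledge, no criterion has been found for general orders, even on the group $\Z^2$.

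Our aim is to give such a criterion, with no restriction on the monoid or its order. Adjoin an absorbing element $\infty$ to $M$, and call a congruence {\em admissible} if only the class of $\infty$ may contain an infinite ascending chain. We prove that $R[[M]]$ is left noetherian for all left noetherian $R$ if and only if every admissible congruence is finitely generated in a way that respects artinian and narrow sets (Theorem \ref{main}). This decides when $R[[M]]$ is left noetherian for every algebra $R$ over an uncountable or algebraically closed field of cardinality at least $|M|$. For other coefficient rings, such as $\mathbb{Q}$ or a finite field, we prove that the condition is sufficient, but we leave open whether all of it is necessary.

The main theorem is stated in Section 2, and necessity is proved in Section 3. Sections 4--6 establish sufficiency for groups, by a local-to-global argument modelled on the theory of coherent analytic sheaves \cite{Cartan, Kiehl, Tate}. In Section 7 we pass from groups to monoids. Section 8 contains applications to partially ordered groups.

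\section{Supports and congruences}

We first fix terminology. Rings have an identity and need not be commutative. Monoids and groups are commutative, $M$ is a strictly ordered monoid, and $0\in\N$. For a subset $S$ of a monoid, $\langle S\rangle$ is the submonoid it generates and $nS$ is the $n$-fold sum $S+\dots+S$, with $0S=\{0\}$.

A subset of $M$ is a {\em support} if it contains no infinite descending chain and no infinite antichain. Equivalently, every sequence in it has terms $a_i\leq a_j$ with $i<j$; equivalently, every sequence in it has a non-decreasing subsequence \cite{Higman}. A support has only finitely many minimal elements.

A family of subsets of $M$ is {\em summable} if its union is a support and each element of $M$ lies in only finitely many of its members. We apply the same term to families of elements, viewed as singletons, and to families of series, by way of their supports. If $(a_i)$ and $(b_j)$ are summable, then so is $(a_i+b_j)_{i,j}$. In particular, $(a_i+t_i)$ is summable whenever the $t_i$ lie in a support. If $(a_i)$ is summable and all $a_i>0$, then the family of all sums $a_{i_1}+\dots+a_{i_n}$, indexed by finite words, is summable. We refer to this last fact as Neumann's lemma \cite{Higman, Neumann}.

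Let $M^\infty=M\cup\{\infty\}$, where $\infty$ is absorbing, and put $x^\infty=0$. For $X\subseteq M^\infty\times M^\infty$, an {\em $X$-sequence} from $a$ to $b$ is a list of equalities
$$a=u_1+t_1,\quad v_1+t_1=u_2+t_2,\quad\dots,\quad v_k+t_k=b,$$
in which $(u_j,v_j)$ or $(v_j,u_j)$ belongs to $X$. The elements $t_j\in M$ are its {\em multipliers}. We allow $k=0$ when $a=b$. The congruence generated by $X$ relates $a$ and $b$ precisely when such a sequence exists.

\begin{defn}
A congruence $\rho$ on $M^\infty$ is {\em admissible} if no class other than that of $\infty$ contains an infinite strictly increasing sequence; equivalently, each such class meets each support in a finite set.

We call $\rho$ {\em uniformly finitely generated} if there is a finite set $X\subseteq\rho$ with the following property. For every support $S$ there is a support $T$ such that any two $\rho$-related elements of $S\cup\{\infty\}$ are joined by an $X$-sequence with multipliers in $T$.
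\end{defn}

A field $K$ is {\em large for $M$} if $|K|\geq|M|$ and $K$ is uncountable or algebraically closed. For instance, $\mathbb{C}$ is large for every monoid of cardinality at most the continuum. Our main result is the following.

\begin{thm}
\label{main}
For a strictly ordered commutative monoid $M$, the following conditions are equivalent:
\begin{enumerate}
\item $R[[M]]$ is left noetherian for every left noetherian ring $R$;
\item $K[[M]]$ is noetherian for some field $K$ that is large for $M$;
\item every admissible congruence on $M^\infty$ is uniformly finitely generated.
\end{enumerate}
\end{thm}

Clearly (1) implies (2). We prove that (2) implies (3) in Section 3, and that (3) implies (1) in Section 7.

\begin{corollary}
\label{algebras}
Let $R$ be a non-zero algebra over a field $K$ that is large for $M$. Then $R[[M]]$ is left noetherian if and only if $R$ is left noetherian and every admissible congruence on $M^\infty$ is uniformly finitely generated.
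\end{corollary}

\begin{proof}
Suppose that $R[[M]]$ is left noetherian. The map $I\mapsto I[[M]]$ on left ideals shows that $R$ is too. A $K$-linear retraction $R\to K$, applied to coefficients, shows that $R[[M]]I\cap K[[M]]=I$ for each ideal $I$ of $K[[M]]$. Thus $K[[M]]$ is noetherian. Both directions now follow from Theorem \ref{main}.
\end{proof}

\begin{remark}
For the trivial order, all congruences are admissible and supports are finite. Condition (3) then says that every congruence is finitely generated, which is the condition of Budach and R\'edei.
\end{remark}

The next lemma is used in both directions of the proof.

\begin{lemma}
\label{acc}
Suppose that every admissible congruence on $M^\infty$ is finitely generated. Then:
\begin{enumerate}
\item every ideal of $M$ is finitely generated, and every sequence in $M$ has a subsequence in which each term divides the next;
\item a congruence $\rho$ is admissible if and only if $a<a+d$ and $a\,\rho\,(a+d)$ together imply $a\,\rho\,\infty$;
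\item the admissible congruences satisfy the ascending chain condition.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Rees congruence of an ideal $\mathfrak a$, which identifies all of $\mathfrak a$ with $\infty$, is admissible. The elements of $\mathfrak a$ occurring in a finite generating set for this congruence generate $\mathfrak a$. Hence divisibility is a well-quasi-order, which is the second assertion.

(2) If $a<a+d$ and $a\,\rho\,(a+d)$, then $a,a+d,a+2d,\dots$ is strictly increasing and lies in one class. Conversely, by (1), every infinite strictly increasing sequence contains a pair $a<a+d$.

(3) By (2), the union of a chain of admissible congruences is admissible, and so it is finitely generated.
\end{proof}

For admissible $\rho$, let $J_\rho$ be the set of series in $R[[M]]$ whose coefficients sum to zero on each class other than that of $\infty$. This is an ideal, closed under sums of summable families. For $m\in M$, put
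$$\rho:m=\{(a,b) : (a+m)\,\rho\,(b+m)\},$$
and let $\rho[m]$ be obtained from $\rho$ by merging all the classes that meet $m+M^\infty$. Both are admissible congruences containing $\rho$, and
\begin{equation}
\label{colon}
J_{\rho:m}=\{f : x^mf\in J_\rho\}.
\end{equation}
A {\em face} of $M$ is a submonoid whose complement is a (possibly empty) ideal. We say that $\rho$ is {\em prime} if $F=\{m : (m,\infty)\notin\rho\}$ is non-empty and $\rho:m=\rho$ for all $m\in F$. In that case $F$ is a face and $F/\rho$ is cancellative.

\section{Large coefficient fields}

Here we prove the necessity of our condition.

\begin{prop}
\label{necessity}
If $K$ is large for $M$ and $K[[M]]$ is noetherian, then every admissible congruence on $M^\infty$ is uniformly finitely generated.
\end{prop}

We keep these hypotheses throughout the section, and write $A=K[[M]]$. Let $I_\rho\subseteq J_\rho$ be the ideal generated by the binomials $x^a-x^b$ with $a\,\rho\,b$. The main task is to show that $I_\rho=J_\rho$, and for this we need four lemmas.

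\begin{lemma}
\label{fg}
Every admissible congruence $\rho$ is finitely generated. Hence Lemma \ref{acc} applies to $M$.
\end{lemma}

\begin{proof}
The series supported in an ideal of $M$ form an ideal of $A$, so the ideals of $M$ are finitely generated. Choose a finite set $X\subseteq\rho$ whose binomials generate $I_\rho$, and which contains $(u,\infty)$ for all $u$ in a generating set of the ideal $\{a\in M : a\,\rho\,\infty\}$. The congruence $\rho'\subseteq\rho$ generated by $X$ has the same class of $\infty$ as $\rho$, so it is admissible. Now $I_\rho\subseteq J_{\rho'}$, which forces $\rho=\rho'$.
\end{proof}

\begin{lemma}
\label{extract}
Let $K'$ be a subfield of $K$, let $(f_i)$ be a summable family in $K'[[M]]$, and let $e_1,\dots,e_n\in K'[[M]]$. Suppose that $\sum_i\lambda_if_i\in\sum_jAe_j$, where the $\lambda_i\in K$ are linearly independent over $K'$. Then $f_i=\sum_jq_{ij}e_j$ for some summable family $(q_{ij})$ in $K'[[M]]$.
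\end{lemma}

\begin{proof}
Write $\sum_i\lambda_if_i=\sum_jq_je_j$. Extend the $\lambda_i$ to a basis of $K$ over $K'$, and apply the coordinate functional of $\lambda_i$ to all coefficients. This gives $f_i=\sum_jq_{ij}e_j$ with $\supp q_{ij}\subseteq\supp q_j$. Each coefficient of $q_j$ has only finitely many non-zero coordinates, so the family is summable.
\end{proof}

\begin{lemma}
\label{nakayama}
Let $K_0$ be the prime field of $K$, let $e_1,\dots,e_n\in K_0[M]$, and let $(f_i)$ be a summable family of at most $|K|$ elements of $\sum_jK_0[M]e_j$. Let $\sigma$ be an admissible congruence such that $J_\sigma$ is a prime ideal. Then there exist $c\in A\setminus J_\sigma$ and a summable family $(q_{ij})$ such that $cf_i=\sum_jq_{ij}e_j$ for all $i$.
\end{lemma}

\begin{proof}
There are subfields $K_0\subset K_1\subset\cdots$ of $K$ with $[K_l:K_{l-1}]=|K|$. If $K$ is uncountable, split a transcendence basis into countably many parts of full cardinality and adjoin them in turn. If $K$ is countable and algebraically closed, split the primes $\ell$ into infinitely many infinite sets, and adjoin the corresponding elements $\sqrt\ell$ in characteristic $0$, or fields $\mathbb{F}_{p^\ell}$ in characteristic $p$.

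For each $l\geq1$, choose elements $\lambda_{li}\in K_l$ linearly independent over $K_{l-1}$, and put $g_l=\sum_i\lambda_{li}f_i$. As $A$ is noetherian, some $g_{r+1}$ lies in the ideal generated by $g_1,\dots,g_r$ and the $e_j$. Lemma \ref{extract} gives summable families in $A'=K_r[[M]]$ with
\begin{equation}
\label{expand}
f_i=\sum_{l\leq r}p_{il}g_l+\sum_jp'_{ij}e_j.
\end{equation}
Put $I=\sum_jA'e_j$, $V=(I+\sum_{l\leq r}A'g_l)/I$ and $\mathfrak p=J_\sigma\cap A'$.

Let $\theta:V\to A'/\mathfrak p$ be $A'$-linear, and let $y_l\in A'$ represent $\theta(g_l)$. Since $f_i\in I$, equation (\ref{expand}) gives $\sum_lp_{il}y_l\in\mathfrak p$. For $s\leq r$, multiplying (\ref{expand}) by $\lambda_{si}$ and summing over $i$ gives $g_s\equiv\sum_l(\sum_i\lambda_{si}p_{il})g_l$ modulo $I$. Therefore
$$y_s\equiv\sum_i\lambda_{si}\sum_lp_{il}y_l\equiv0\pmod{\mathfrak p},$$
because $\mathfrak p$ is closed under sums of summable families. Thus $\theta=0$.

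Since $V$ is finitely generated, clearing denominators shows that $V\otimes_{A'}\operatorname{Frac}(A'/\mathfrak p)=0$. By Nakayama's lemma, $cV=0$ for some $c\in A'\setminus\mathfrak p$. Multiplying (\ref{expand}) by $c$ completes the proof.
\end{proof}

\begin{lemma}
\label{sigma}
Let $F$ be a face, and let $\tau$ be an admissible congruence relating no element of $F$ to $\infty$. Then there is an admissible congruence $\sigma\supseteq\tau\cap(F\times F)$ such that $M^\infty\setminus F$ is a $\sigma$-class and $J_\sigma$ is a prime ideal.
\end{lemma}

\begin{proof}
For $a,b\in F$, put $a\,\sigma\,b$ if $(na+e)\,\tau\,(nb+e)$ for some $n\geq1$ and $e\in F$, and let $M^\infty\setminus F$ be a single class. Then $\sigma$ is a congruence, and $F/\sigma$ embeds in a torsion-free group $G$.

Suppose that $a,d\in F$ and $a<a+d$. If $a\,\sigma\,(a+d)$, then some $b=na+e\in F$ satisfies $b<b+nd$ and $b\,\tau\,(b+nd)$, contrary to Lemma \ref{acc}(2). Hence $\sigma$ is admissible, and the images in $G$ of all such elements $d$ form a set closed under addition and omitting $0$. There is a total order on $G$ making them positive \cite{Fuchs}. By Lemma \ref{acc}(1), every support in $F$ has well-ordered image in $G$. Thus $A/J_\sigma$ embeds in a field of Hahn series.
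\end{proof}

\begin{proof}[Proof of Proposition \ref{necessity}]
Suppose that $I_\rho\neq J_\rho$ for some admissible $\rho$, and take $\rho$ maximal with this property. Let $F$ be the set of elements not related to $\infty$; it is non-empty since $I_\rho\neq A$. By maximality,
\begin{equation}
\label{mod}
J_\rho\subseteq J_{\rho[m]}=I_{\rho[m]}=I_\rho+x^mA\qquad(m\in F).
\end{equation}
Hence $J_\rho=I_\rho+x^mJ_{\rho:m}$ by (\ref{colon}). If $\rho:m\neq\rho$, then $x^mJ_{\rho:m}=x^mI_{\rho:m}\subseteq I_\rho$, a contradiction. So $\rho$ is prime.

\begin{claim*}
If $f\in J_\rho$ and $x^mf\in I_\rho$ for some $m\in F$, then $f\in I_\rho$.
\end{claim*}

\begin{proof}
Choose $k$ with $(I_\rho:x^{km})=(I_\rho:x^{(k+1)m})$. By (\ref{mod}), $f\equiv x^{km}g$ modulo $I_\rho$ for some $g$. Then $x^{(k+1)m}g\in I_\rho$, and so $x^{km}g\in I_\rho$.
\end{proof}

We obtain a contradiction by showing that every $f\in J_\rho$ lies in $I_\rho$. Splitting $f$ in two, we may assume that $S=\supp f$ is contained in $F$ or disjoint from it.

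\textit{Case 1}: $S\subseteq F$. The binomials $f_i=x^a-x^b$, for distinct $\rho$-related $a,b\in S$, form a summable family, and $f=\sum_i\gamma_if_i$ with $\gamma_i\in K$. Let the $e_j$ be the binomials of a finite generating set for $\rho$. Take $\sigma$ from Lemma \ref{sigma} with $\tau=\rho$, and then $c$ and $q_{ij}$ from Lemma \ref{nakayama}. Since $c\notin J_\rho$, the coefficients of $c$ have a non-zero sum $\gamma$ on the $\rho$-class of some $m\in F$. Let $c'$ be the part of $c$ on this class, so that $c'\equiv\gamma x^m$ modulo $I_\rho$.

As $\rho$ is prime, the part of $cf_i$ on the class of $m+a$ is $c'f_i$. Each $e_j$ is supported in a single class, so deleting terms from the $q_{ij}$ gives $c'f_i=\sum_jq'_{ij}e_j$ with $(q'_{ij})$ summable. Multiplying by $\gamma_i$ and summing, we obtain $c'f\in I_\rho$. Thus $x^mf\in I_\rho$, and the claim applies.

\textit{Case 2}: $S\cap F=\emptyset$. For $a\in M$, consider the admissible congruence $\tau_a=\{(b,b') : a+b=a+b'\}$. It increases when $a$ is replaced by a multiple $a+d$. By Lemma \ref{acc}(1) and (3), there are only finitely many distinct $\tau_a$. (A similar finiteness argument is used for direct products in \cite[Section 4]{MR}.) Splitting $f$ again, we may assume that $\tau_a=\tau$ for all $a\in S$.

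If some $m\in F$ is $\tau$-related to some $m'\notin F$, then $x^mf=x^{m'}f\in I_\rho$, and we are done. Otherwise, take $\sigma$ from Lemma \ref{sigma}; each $\sigma$-class in $F$ is a union of $\tau$-classes. Let $U$ be a finite generating set for the ideal $M\setminus F$. Apply Lemma \ref{nakayama} to the family $(x^a)_{a\in S}$ and the elements $x^u$, $u\in U$. We obtain $c\notin J_\sigma$ and a support $T$ with $\supp(cx^a)\subseteq U+T$ for all $a\in S$. The coefficients of $c$ have non-zero sum on the $\tau$-class of some $m\in F$, so $m+a\in\supp(cx^a)$. Hence $m+S\subseteq U+T$, which gives $x^mf\in I_\rho$, and the claim applies again.

We have proved that $I_\rho=J_\rho$ for every admissible $\rho$. Now fix any such $\rho$, and let $U$ be a finite generating set for $\mathfrak a=\{a\in M : a\,\rho\,\infty\}$. Choose a finite generating set $X$ for $\rho$ containing $U\times\{\infty\}$, and let $S$ be a support. Applying what we have proved to the Rees congruence of $\mathfrak a$ and the series $\sum_{a\in S\cap\mathfrak a}x^a$, we find that $S\cap\mathfrak a\subseteq U+T$ for some support $T$. This deals with the class of $\infty$.

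The binomials $x^a-x^b$, for distinct related $a,b\in S\setminus\mathfrak a$, form a summable family in $J_\rho=I_\rho$. By Lemma \ref{extract} with $K'=K_0$, after enlarging $T$ each of them has the form
$$x^a-x^b=\sum_{(u,v)\in X}q_{uv}(x^u-x^v),\qquad\supp q_{uv}\subseteq T.$$
Let $Z$ be the set of elements joined to $a$ by an $X$-sequence with multipliers in $T$. It is a support contained in the class of $a$, so it is finite. The coefficients of the right-hand side sum to zero over $Z$, and therefore $b\in Z$.
\end{proof}

\section{Support systems}

The groups that arise from $M$ come with a distinguished family of supports, which need not be the family of all supports. We therefore work with an analogue of the field families of Rayner \cite{Rayner}.

Let $G$ be a group, and let $P\subseteq G\setminus\{0\}$ be closed under addition. Order $G$ by putting $a<b$ when $b-a\in P$. For $S\subseteq G$, write $\sqrt S=\{z : nz\in S\text{ for some }n\geq1\}$.

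\begin{defn}
A {\em support system} for $(G,P)$ is a family $\W$ of supports which contains the finite sets, is closed under subsets, finite unions and sums, and contains $\langle S\rangle$ whenever $S\in\W$ and $S\subseteq P$. The series with support in $\W$ form a ring $R[[\W]]$. A family is {\em $\W$-summable} if it is summable and its union lies in $\W$.
\end{defn}

A support system for $P$ is also one for $\sqrt P$. Indeed, let $S\in\W$ with $S\subseteq\sqrt P$, and let $E$ be the finite set of minimal elements of $S$ with respect to $P$. Then $\langle S\rangle\subseteq\langle E\rangle+\langle(S-E)\cap P\rangle$, and both summands lie in $\W$. We therefore assume that $P=\sqrt P$.

A {\em path} is a finite sequence in $G$, and its {\em steps} are the differences of consecutive terms. Summability of a family of paths refers to their sets of terms.

\begin{defn}
Let $L$ be a finitely generated subgroup of $G$. We call $\W$ {\em $L$-connected} if, for all $\W$-summable families $(a_i)$ and $(b_i)$ with $a_i-b_i\in L$, there is a $\W$-summable family of paths from $a_i$ to $b_i$ whose steps lie in a finite subset of $L$. We call $\W$ {\em tame} if every subgroup $H$ with $H\cap P=\emptyset$ is finitely generated and $\W$ is $H$-connected.
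\end{defn}

By subdividing steps, the finite subset may be taken to be any given finite symmetric generating set of $L$. Until the end of Section 6, $\W$ is a tame support system and $R$ is a left noetherian ring.

\begin{lemma}
\label{allL}
The system $\W$ is $L$-connected for every finitely generated subgroup $L$.
\end{lemma}

\begin{proof}
We use induction on the rank of $L$. We may assume that there is some $p\in L\cap P$. Choose a homomorphism $\eta:L\to\Z$ with $\eta(p)>0$, and label each pair so that $\eta(b_i-a_i)\geq0$. Walk from $a_i$ by steps $p$ to a point $a_i'$ with $0\leq\eta(b_i-a_i')<\eta(p)$. One further step, from a fixed finite set, leads into $b_i+\ker\eta$. These paths are $\W$-summable because $(a_i+jp)_{i,j}$ is. Now apply the inductive hypothesis to $\ker\eta$.
\end{proof}

We next introduce the objects that will play the role of subdomains. A {\em cone} is a monoid of the form $\Gamma=\sqrt{\langle P\rangle+\langle C\rangle}$, with $C\subseteq G$ finite, such that $\Gamma\cap(-P)=\emptyset$. The least cone is $\Gamma_0=\sqrt{\langle P\rangle}$. Put
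$$P_\Gamma=\sqrt{P+\langle C\rangle}=\sqrt{P+\Gamma}.$$
Then $0\notin P_\Gamma$ and $P_\Gamma+\Gamma\subseteq P_\Gamma\subseteq\Gamma$. Let $\W_\Gamma$ consist of the sets of values of the families
\begin{equation}
\label{form}
(s_i+c_i),\qquad\text{where $(s_i)$ is $\W$-summable and $c_i\in\langle C\rangle$.}
\end{equation}

\begin{lemma}
\label{cones}
Let $\Gamma$ be a cone.
\begin{enumerate}
\item $\W_\Gamma$ is a support system for $(G,P_\Gamma)$, and its summable families of elements are exactly those of the form {\em(\ref{form})}.
\item $\W_\Gamma$ does not depend on the choice of $C$, and $\W_\Gamma\subseteq\W_\Delta$ for every cone $\Delta\supseteq\Gamma$.
\item $\W_\Gamma$ is $L$-connected for every finitely generated subgroup $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y_i=s_i+c_i$ be as in (\ref{form}). Write $i\prec j$ if $s_i<s_j$ and $c_j-c_i\in\langle C\rangle$. By Dickson's lemma, each sequence of distinct indices has a $\prec$-increasing subsequence. Hence $(y_i)$ is summable for the order given by $P+\langle C\rangle$. Conversely, a family taking each of the values $y_i$ finitely often clearly has the form (\ref{form}). Closure under subsets, finite unions and sums is immediate.

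By the observation on $\sqrt P$ above, it remains to treat a family with all $y_i\in P+\langle C\rangle$. There are finitely many $\prec$-minimal indices, and any other index $j$ satisfies $i\prec j$ for one of them. From $y_j=y_i+(s_j-s_i)+(c_j-c_i)$ we see that the family can be rewritten as $(p_j+c_j')$, with $(p_j)$ a $\W$-summable family in $P$ and $c_j'\in\langle C\rangle$. By Neumann's lemma, the finite sums of the $y_j$ again form a family as in (\ref{form}).

(2) Let $\Delta$ be defined by $C'$. Each $c\in C$ has a positive multiple in $\langle P\rangle+\langle C'\rangle$. Hence $\langle C\rangle\subseteq T+\langle C'\rangle$ for some $T\in\W$, and both assertions follow.

(3) We adjoin the elements of $C$ one at a time, starting from Lemma \ref{allL}. Suppose that the assertion holds for a system $\W'$, and that $\W''$ is obtained by adjoining $g$. We must join $y_i=s_i+k_ig$ to $y_i'=s_i'+k_i'g$, where $(s_i)$ and $(s_i')$ are $\W'$-summable, $k_i,k_i'\geq0$, and $y_i-y_i'\in L$. Let $X$ be a finite symmetric generating set of $L$. There is a $\W'$-summable family of paths from $s_i$ to $s_i'$ with steps in $X\cup\{\pm g\}$.

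Suppose first that $ng\in L$ for some $n\geq1$. Extend the paths to $y_i$ and $y_i'$ by steps $\pm g$, and move each term into $y_i+L$ by adding the least possible $jg$ with $0\leq j<n$. The resulting family has the required properties.

Otherwise $L+\Z g=L\oplus\Z g$ with $g$ of infinite order. Say that a point of $y_i+L+jg$ has height $j$ for the $i$th path. Each path begins and ends at height at most $0$. Every maximal excursion to positive heights leaves from and returns to points of height $0$. These pairs of points form a $\W'$-summable family, so the excursions can be replaced by a $\W'$-summable family of paths with steps in $X$. Now move every term to height $0$ by adding a non-negative multiple of $g$. The resulting paths join $y_i$ to $y_i'$ and are $\W''$-summable.
\end{proof}

Write $A_\Gamma=R[[\W_\Gamma]]$. Thus $A_{\Gamma_0}=R[[\W]]$, and $A_\Gamma$ is a subring of $A_\Delta$ when $\Gamma\subseteq\Delta$. From now until the end of Section 6, the letters $D,E,Q$ denote finite non-empty subsets of $G$. Put
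$$[D]_\Gamma=\{z : nz\in nD+\Gamma\text{ for some }n\geq1\},$$
and let $A_\Gamma(D)$ consist of the series in $A_\Gamma$ supported in $[D]_\Gamma$. It depends only on $\Gamma$ and $D+\Gamma$, and $A_\Gamma(D)A_\Gamma(E)\subseteq A_\Gamma(D+E)$. The ring $A_\Gamma(0)=A_\Gamma(\{0\})$ consists of the series supported in $\Gamma$. Every non-zero $f\in A_\Gamma$ lies in $A_\Gamma(D)$, where $D$ is the set of minimal elements of $\supp f$.

An element $g$ {\em cuts} $\Gamma$ if neither $g$ nor $-g$ lies in $\Gamma$. Adjoining $g$, $-g$, or both to $C$ then gives cones $\Gamma_+$, $\Gamma_-$, $\Gamma_\pm$. Indeed, a relation $-np=\gamma+kg$, with $n\geq1$, $p\in P$ and $\gamma\in\Gamma$, would put one of $-p,g,-g$ in $\Gamma$. We abbreviate the corresponding rings to $A_+,A_-,A_\pm$.

Let $\B$ be the subring of $R[\xi,\xi^{-1}][[\W_\Gamma]]$ consisting of the series supported in $\Gamma$. Substituting $x^g$ for $\xi$ gives a homomorphism $\B\to A_\pm$, written $\beta\mapsto\bar\beta$. Every $f\in A_\pm$ is a finite sum
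\begin{equation}
\label{decomp}
f=\sum_zx^z\bar\beta_z,\qquad z\in\supp f,\quad\beta_z\in\B.
\end{equation}
To see this, write the elements of $\supp f$ as $y=s_y+k_yg$, with $(s_y)$ a $\W_\Gamma$-summable family and $k_y\in\Z$, and use the finitely many $z$ for which $s_z$ is minimal.

The following is our counterpart of Tate's acyclicity theorem for Laurent coverings \cite{Tate}.

\begin{lemma}
\label{cut}
If $g$ cuts $\Gamma$, then $A_+\cap A_-=A_\Gamma$ and, for every $D$,
$$A_+(D)\cap A_-(D)=A_\Gamma(D),\qquad A_+(D)+A_-(D)=A_\pm(D).$$
\end{lemma}

\begin{proof}
Let $f\in A_+\cap A_-$. Each $y\in\supp f$ can be written as $y=s_y+k_yg=s_y'-k_y'g$, with $k_y,k_y'\geq0$ and with $(s_y)$, $(s_y')$ both $\W_\Gamma$-summable. By Lemma \ref{cones}(3), there is a $\W_\Gamma$-summable family of paths from $s_y$ to $s_y'$ with steps $\pm g$. Since $g$ has infinite order, such a path passes through $y$. Hence $f\in A_\Gamma$.

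Next suppose that $nz-kg\in nD+\Gamma$ and $n'z+k'g\in n'D+\Gamma$, with $n,n'\geq1$ and $k,k'\geq0$. If $kk'=0$, then $z\in[D]_\Gamma$ at once. Otherwise the same follows by adding $k'$ times the first relation to $k$ times the second. This proves the first displayed equality.

Finally, write $f\in A_\pm(D)$ as in (\ref{decomp}). For each $z$ we have $nz-lg\in nD+\Gamma$ for some $n\geq1$ and $l\in\Z$. The terms of $\beta_z$ involving $\xi^k$ with $l+nk\geq0$ contribute an element of $A_+(D)$, and the remaining terms contribute an element of $A_-(D)$.
\end{proof}

\section{Local division}

A {\em half-space} is a submonoid $\Theta$ of $G$ with $\Theta\cup(-\Theta)=G$ and $\Theta\cap(-P)=\emptyset$. It defines a total preorder on $G$ and satisfies $\Theta=\sqrt\Theta$. Every cone $\Delta$ lies in a half-space with the same group of units, because $G/(\Delta\cap(-\Delta))$ is torsion-free and its partial order therefore extends to a total order \cite{Fuchs}.

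Elements of free modules are rows, and matrices are finite and act on the right. The support of a matrix is the union of the supports of its entries. The goal of this section is a division theorem that holds near any half-space.

\begin{prop}
\label{local}
Let $\Gamma$ be a cone, let $\Theta\supseteq\Gamma$ be a half-space, and let $I$ be a submodule of $A_\Gamma^m$. Then there exist a cone $\Delta$ with $\Gamma\subseteq\Delta\subseteq\Theta$ and matrices $\Phi,\Psi$ over $A_\Delta(0)$ such that, for every cone $\Delta'\supseteq\Delta$:
\begin{enumerate}
\item the rows of $\Phi$ generate $A_{\Delta'}I$, and each $h\in A_{\Delta'}I$ equals $q\Phi$ for some $q$ over $A_{\Delta'}$ with $\supp q\subseteq\supp h+\Delta'$;
\item the rows of $\Psi$ generate the kernel of $\Phi$ over $A_{\Delta'}$.
\end{enumerate}
\end{prop}

The proof follows the usual pattern of standard bases and lifting of syzygies (see \cite[Chapter 15]{Eisenbud}). We prepare for it with two lemmas, the first of which uses homogenisation as in \cite{Lazard}.

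\begin{lemma}
\label{poly}
Let $\Theta$ be a half-space, let $H$ be a finitely generated subgroup of $G$, and let $J$ be a submodule of $R[H]^m$. There exist a finitely generated submonoid $\Omega$ of $H\cap\Theta$ and a matrix $\Phi_0$ over $R[\Omega]$, with rows in $J$, such that each $h\in J$ equals $q\Phi_0$ for some $q$ over $R[H]$ with $\supp q\subseteq\supp h+\Omega$.
\end{lemma}

\begin{proof}
The torsion subgroup of $H$ lies in $\Theta$. Including it in $\Omega$ and absorbing it into the coefficient ring, we may assume that $H=\Z^r$. Choose a total group order $\preceq$ on $H$ whose positive elements lie in $\Theta$.

For $\alpha=(\alpha_0,\alpha')\in\N\times\N^r$, consider the elements of $J$ supported in
$$\{z\in\N^r : |z|\leq|\alpha|,\ \alpha'\preceq z\},$$
where $|\cdot|$ denotes the sum of the coordinates. Let $J_\alpha\subseteq R^m$ be the module of their coefficients at $\alpha'$. Then $\bigoplus_\alpha J_\alpha y^\alpha$ is a submodule of $R[y_0,\dots,y_r]^m$. It has finitely many homogeneous generators, say in degrees $\alpha_j$, arising from elements $h_j\in J$. Let $\Phi_0$ have rows $x^{-\alpha_j'}h_j$, and let $\Omega=\langle\supp\Phi_0\rangle$.

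Given $h\in J$, translate it so that it is supported in $\{z\in\N^r : |z|\leq d\}$ for some $d$. Let $z$ be its least exponent. The term at $z$ can be cancelled by an $R$-combination of those $x^{z-\alpha_j'}h_j$ for which $\alpha_j\leq(d-|z|,z)$ coordinatewise. The support stays in the same finite set, and the least exponent increases. Repeating this gives the required $q$.
\end{proof}

For the second lemma, let $\Delta$ be a cone, and let $v$ be a homomorphism from $G$ to a totally ordered group, non-negative on $\Delta$ and positive on $P$. Then $v$ is positive on $P_\Delta$, so on each member of $\W_\Delta$ it has well-ordered image and finite fibres. Let $\Omega$ be a finitely generated submonoid of $\Delta$. Given $S\in\W_\Delta$ and $Y\subseteq G$, put $S_\gamma=S\cap v^{-1}(\gamma)$ and
$$Y_{\geq\gamma}=Y\cup\bigcup_{\beta\geq\gamma}(S_\beta+\Omega),\qquad Y_{>\gamma}=Y\cup\bigcup_{\beta>\gamma}(S_\beta+\Omega).$$

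\begin{lemma}
\label{approx}
Let $\Xi=\Xi_0+\Xi_1$ be a matrix over $A_\Delta$, where $\Xi_0$ is over $R[\Omega]$, $\supp\Xi_1\subseteq P_\Delta$ and $S+\supp\Xi_1\subseteq S$. Let $h$ be a row supported in $S$. Suppose that whenever $\gamma\in v(S)$ and $h'$ is a row supported in $Y_{\geq\gamma}$ and congruent to $h$ modulo the rows of $\Xi$, there is a row $a$ with finite support in $S_\gamma+\Omega$ such that $h'-a\Xi_0$ is supported in $Y_{>\gamma}$. Then $h-q\Xi$ is supported in $Y$ for some $q$ over $A_\Delta$ with $\supp q\subseteq S+\Omega$.
\end{lemma}

\begin{proof}
We may include generators of $\Omega$ in the finite set defining $\Delta$. Then Lemma \ref{cones} shows that any family of rows $a_\gamma$ with finite support in $S_\gamma+\Omega$ is $\W_\Delta$-summable. In particular, each $z\in G$ lies in $S_\gamma+\Omega$ for only finitely many $\gamma$.

Define $a_\gamma$ by transfinite recursion on $\gamma\in v(S)$, applying the hypothesis to $h_\gamma=h-\sum_{\beta<\gamma}a_\beta\Xi$. We must check that $h_\gamma$ vanishes at every $z\notin Y_{\geq\gamma}$. This is clear if $z\notin S+\Omega$. Otherwise let $\beta<\gamma$ be greatest such that $z\in S_\beta+\Omega$. The row $h_\beta-a_\beta\Xi$ and the rows $a_{\beta'}\Xi$ with $\beta'>\beta$ are all supported in $Y_{>\beta}$, which omits $z$. So the recursion can continue. The same argument shows that $q=\sum_\gamma a_\gamma$ has the stated property.
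\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
The subgroups of $G$ that are convex with respect to $\Theta$ form a chain. Let $H$ be the largest one disjoint from $P$. It is finitely generated, since $\W$ is tame. Let $v$ be the projection onto the totally ordered group $G/H$; it is positive on $P$.

The cones between $\Gamma$ and $\Theta$ form a directed family. If $v(z)>0$, then the convex subgroup generated by $z$ meets $P$, so $nz-p\in\Theta$ for some $n\geq1$ and $p\in P$. Consequently, if $f\in A_\Delta$ and $v$ is positive on $\supp f$, then $\Delta$ can be enlarged within $\Theta$ so that $\supp f\subseteq P_\Delta$. It suffices to adjoin such an element $nz-p$ for each minimal element $z$ of $\supp f$.

Consider the elements of the modules $A_\Delta I$, for $\Gamma\subseteq\Delta\subseteq\Theta$, on whose supports $v$ is non-negative. Their parts supported in $H$ form a submodule $J$ of $R[H]^m$. Apply Lemma \ref{poly} to $J$, obtaining $\Phi_0$, and then to the kernel of $\Phi_0$, obtaining $\Psi_0$. We may use the same $\Omega$ for both. Working in one coset of $H$ at a time, we see that the division properties of $\Phi_0$ and $\Psi_0$ also hold over $R[G]$, for $R[G]J$ and for the kernel of $\Phi_0$ respectively. Choose $\Delta\supseteq\Omega$ in our directed family and a matrix $\Phi=\Phi_0+\Phi_1$ with rows in $A_\Delta I$ and $\supp\Phi_1\subseteq P_\Delta$.

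Let $h\in A_\Delta I$. We apply Lemma \ref{approx} with $\Xi=\Phi$, $Y=\emptyset$ and $S=\supp h+\langle\supp\Phi_1\rangle$. Its hypothesis holds, because the part of $h'$ on $v^{-1}(\gamma)$ belongs to $R[G]J$ and is supported in $S_\gamma+\Omega$. Therefore $h=q\Phi$ with $\supp q\subseteq\supp h+\Delta$. In particular, the rows of $\Phi$ generate $A_\Delta I$. Dividing the rows of $\Psi_0\Phi=\Psi_0\Phi_1$ in this way, we obtain $\Psi=\Psi_0+\Psi_1$ with $\Psi\Phi=0$ and $\supp\Psi_1\subseteq P_\Delta$.

Now let $\Delta'\supseteq\Delta$. Both (1) and (2) follow once we show that every row $q$ over $A_{\Delta'}$ is congruent, modulo the rows of $\Psi$, to one supported in
$$Y=\supp(q\Phi)+\Delta'.$$
We use Lemma \ref{approx} over $\Delta'$, with $\Xi=\Psi$, and with a new $v$ given by any half-space containing $\Delta'$. The ideal $\Omega\cap P_{\Delta'}$ of $\Omega$ has a finite generating set $Z$. Put
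$$S=\supp q+\langle\supp\Phi_1\cup\supp\Psi_1\cup Z\rangle.$$

Let $q'$ be congruent to $q$ and supported in $Y_{\geq\gamma}$, and let $q_0$ be its part outside $Y_{>\gamma}$. Then $\supp q_0\subseteq S_\gamma+\Omega$. If this support were infinite, Dickson's lemma would give two of its elements $s+\omega$ and $s+\omega'$, with $s\in S_\gamma$, $\omega\in\Omega$ and $\omega'-\omega\in\Omega\cap P_{\Delta'}$. But then $s+\omega'\in s+Z+\Omega\subseteq Y_{>\gamma}$. So $q_0$ has finite support.

The row
$$q_0\Phi_0=q\Phi-(q'-q_0)\Phi_0-q'\Phi_1$$
is supported in $Y_{>\gamma}\cap(S_\gamma+\Omega)$, a set stable under adding $\Omega$. Hence $q_0\Phi_0=q_1\Phi_0$ for some $q_1$ with finite support in this set. It follows that $q_0-q_1=a\Psi_0$ for some $a$ with finite support in $S_\gamma+\Omega$. Then $q'-a\Psi_0=(q'-q_0)+q_1$ is supported in $Y_{>\gamma}$, as Lemma \ref{approx} requires.
\end{proof}

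\section{Gluing}

We now combine the local statements to obtain a basis theorem for tame support systems. It includes a bound on supports that will be needed for monoids.

\begin{thm}
\label{groups}
Let $R$ be left noetherian, let $\W$ be tame, and let $I$ be a left ideal of $R[[\W]]$. Then there exist $f_1,\dots,f_k\in I$ and a finite set $Q$ such that, for every $D$,
$$I\cap A_{\Gamma_0}(D)\subseteq\sum_jA_{\Gamma_0}(D+Q)f_j.$$
In particular, $R[[\W]]$ is left noetherian.
\end{thm}

We say that a cone {\em decides} a finite set $\Sigma\subseteq G$ if no element of $\Sigma$ cuts it. A property holds {\em locally on $\Gamma$} if there is a finite $\Sigma$ such that it holds for every cone that contains $\Gamma$ and decides $\Sigma$. Suppose that such a property also passes from $\Delta_+$ and $\Delta_-$ to $\Delta$, for every cut of every cone $\Delta\supseteq\Gamma$. Then it holds for all these cones, by induction on the number of elements of $\Sigma$ that cut them. We call this {\em induction on cuts}.

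\begin{lemma}
\label{compact}
For each half-space $\Theta\supseteq\Gamma$, let $\Delta_\Theta$ be a cone between $\Gamma$ and $\Theta$. Then there are finitely many of these cones such that, locally on $\Gamma$, every cone contains one of them.
\end{lemma}

\begin{proof}
The half-spaces containing $\Gamma$ form a compact subset of $\{0,1\}^G$. Let $C_\Theta$ be a finite set defining $\Delta_\Theta$. Containing $C_\Theta$ is an open condition, so there are finitely many of the $C_\Theta$ such that each of these half-spaces contains one of them. Let $\Sigma$ be their union. If $\Delta\supseteq\Gamma$ decides $\Sigma$, and $\Theta'\supseteq\Delta$ is a half-space with the same units, then $\Delta\cap\Sigma=\Theta'\cap\Sigma$. The result follows.
\end{proof}

\begin{defn}
A {\em coherent system} on $\Gamma$ is a family of submodules $\M_\Delta\subseteq A_\Delta^m$, indexed by the cones $\Delta\supseteq\Gamma$ and increasing with $\Delta$, such that:
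\begin{enumerate}
\item $\M_{\Delta_+}\cap\M_{\Delta_-}=\M_\Delta$ for every cut of every $\Delta$;
\item each half-space containing $\Gamma$ contains a cone $\Delta\supseteq\Gamma$ such that $\M_{\Delta'}=A_{\Delta'}\M_\Delta$ for all $\Delta'\supseteq\Delta$.
\end{enumerate}
\end{defn}

A coherent system on $\Gamma$ restricts to one on any larger cone.

\begin{lemma}
\label{kernel}
For a matrix $\Xi$ over $A_\Gamma$, the kernels of $\Xi$ over the rings $A_\Delta$ form a coherent system on $\Gamma$.
\end{lemma}

\begin{proof}
Condition (1) follows from Lemma \ref{cut}. For (2), apply Proposition \ref{local} to the module generated by the rows of $\Xi$. Over $A_\Delta$ we have $\Xi=a\Phi$ and $\Phi=b\Xi$ for some matrices $a,b$. If $q\Xi=0$ over $A_{\Delta'}$, then $qa=q'\Psi$ for some $q'$, and $q=q(1-ab)+q'\Psi b$. So the kernel is generated by the rows of $1-ab$ and $\Psi b$.
\end{proof}

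\begin{defn}
A {\em frame} for $\M$ on $\Gamma$ is a pair $(\Phi,D_0)$, where $\Phi$ is a matrix over $A_\Gamma(D_0)$ with rows in $\M_\Gamma$. It is {\em exact at} $\Delta\supseteq\Gamma$ if there is a set $Q$ such that, for every $D$, each element of $\M_\Delta$ with entries in $A_\Delta(D+Q+D_0)$ equals $q\Phi$ for some $q$ over $A_\Delta(D+Q)$.
\end{defn}

The set $Q$ may always be replaced by $Q+Q'$, so finitely many instances of exactness can share the same $Q$. A frame that is locally exact on $\Gamma$ is locally exact on every larger cone. Write $x^E\Phi$ for the matrix obtained by stacking the matrices $x^e\Phi$, $e\in E$. Local exactness is preserved by each of the following operations:
\begin{itemize}
\item adding rows from $\M_\Gamma$ with entries in $A_\Gamma(D_0)$;
\item multiplying $\Phi$ on the left by a matrix invertible over $A_\Gamma(0)$;
\item changing $D_0$ without changing $D_0+\Gamma$;
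\item replacing $(\Phi,D_0)$ by $(x^E\Phi,D_0+E)$.
\end{itemize}
For the last, note that if $\Delta$ decides $E-E$, then $E+\Delta=e+\Delta$ for some $e\in E$.

The next proof uses a matrix factorisation of the kind introduced by Cartan \cite{Cartan} and applied in rigid geometry by Kiehl \cite{Kiehl}.

\begin{prop}
\label{glue}
Let $\M$ be a coherent system on a cone $\Gamma$. Then:
\begin{enumerate}
\item $\M$ has a locally exact frame on $\Gamma$;
\item every locally exact frame on $\Gamma$ is exact at $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
The unit group of a cone is disjoint from $P$, and by tameness such subgroups satisfy the ascending chain condition. By noetherian induction, we may fix such a subgroup $H$, assume the proposition for all cones whose unit group properly contains $H$, and prove it for the cones whose unit group contains $H$. If $\Gamma$ is one of the latter, then the proposition is known for $\Gamma_\pm$, whatever the cut.

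(1) By coherence and Proposition \ref{local}, each half-space containing $\Gamma$ contains a cone carrying a frame $(\Phi,\{0\})$ that is exact there and at all larger cones. By Lemma \ref{compact} and induction on cuts, we may therefore assume that $g$ cuts $\Gamma$ and that there are locally exact frames $(\Phi_+,D_+)$ on $\Gamma_+$ and $(\Phi_-,D_-)$ on $\Gamma_-$. Replacing the matrices by $x^{D_-}\Phi_+$ and $x^{D_+}\Phi_-$, we may also assume that $D_+=D_-=D_0$.

Both frames are exact at $\Gamma_\pm$, with a common set $Q$. Hence $x^Q\Phi_+=a'\Phi_-$ and $x^Q\Phi_-=b'\Phi_+$ for matrices $a',b'$ over $A_\pm(Q)$. Write their entries as in (\ref{decomp}). Each of the finitely many exponents $z$ that arise satisfies $nz\in nQ+\Gamma+\Z g$ for some $n\geq1$. The set $E_z=(n-1)(Q\cup\{z\})$ then satisfies
$$z+E_z\subseteq Q+E_z+\Gamma+\Z g.$$
Put $E=Q+\sum_zE_z$, $V=x^E\Phi_+$, $W=x^E\Phi_-$ and $D_1=D_0+E$. The displayed inclusions show that
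$$V=\bar aW,\qquad W=\bar bV$$
for some matrices $a,b$ over $\B$.

Write $b=b_0+b_1$, where $b_0$ is the part of $b$ at the finitely many minimal elements of its support. Then $b_1$, and hence $c=-b_1a$, is supported in $P_\Gamma$, and
$$\bar b_0V=(1+\bar c)W.$$
Let $\varpi$ be the projection of $R[\xi,\xi^{-1}]$ onto $R[\xi]$ that deletes the negative powers, applied to all coefficients. The set $\Lambda=\langle\supp c\rangle\setminus\{0\}$ belongs to $\W_\Gamma$. By recursion along the well-founded order on $\Lambda$, the equation $\mu=-\varpi(c+\mu c)$ has a solution supported in $\Lambda$. Then
$$(1+\mu)(1+c)=1+\nu,$$
where $\mu$ has coefficients in $R[\xi]$, while $\nu$ has coefficients in $R[\xi^{-1}]$ and support in $\Lambda$. The geometric series shows that $1+\bar\nu$ is invertible over $A_-(0)$. Put
$$\Phi'=(1+\bar\mu)\bar b_0V=(1+\bar\nu)W.$$

By the first expression, $\Phi'$ has rows in $\M_{\Gamma_+}$ and entries in $A_+(D_1-rg)$ for all large $r$. By the second, $(\Phi',D_1)$ is a locally exact frame on $\Gamma_-$. So $\Phi'$ has rows in $\M_\Gamma$ and, by Lemma \ref{cut}, entries in $A_\Gamma(D_1+\{0,-rg\})$. Symmetrically, for large $r$ there is a matrix $\Phi''$ with rows in $\M_\Gamma$ and entries in $A_\Gamma(D_2)$, where $D_2=D_1+\{0,rg\}$, such that $(\Phi'',D_1)$ is locally exact on $\Gamma_+$.

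Stack $x^{rg}\Phi'$ and $\Phi''$ to form $\Phi$. Since $D_2+\Gamma_+=D_1+\Gamma_+$ and $D_2+\Gamma_-=D_1+rg+\Gamma_-$, the frame $(\Phi,D_2)$ is locally exact on both $\Gamma_+$ and $\Gamma_-$. Hence it is locally exact on $\Gamma$.

(2) By induction on cuts, we may assume that $(\Phi,D_0)$ is exact at $\Gamma_+$ and $\Gamma_-$. By (1) and Lemma \ref{kernel}, the kernel of $\Phi$ has a locally exact frame $(\Psi,D_1)$ on $\Gamma$, and this is exact at $\Gamma_\pm$. Choose one set $Q$ for these three instances of exactness.

Let $h\in\M_\Gamma$ have entries in $A_\Gamma(D+Q+D_1+D_0)$. Then $h=q_+\Phi=q_-\Phi$, with $q_+$ over $A_+(D+Q+D_1)$ and $q_-$ over $A_-(D+Q+D_1)$. Hence $q_+-q_-=a\Psi$ for some $a$ over $A_\pm(D+Q)$. Split $a=a_++a_-$ by Lemma \ref{cut}. By the same lemma,
$$q=q_+-a_+\Psi=q_-+a_-\Psi$$
is a row over $A_\Gamma(D+Q+D_1)$, and $h=q\Phi$. So the frame is exact at $\Gamma$, with the set $Q+D_1$.
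\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
Let $\Xi$ be a column of $k$ elements of $R[[\W]]$. We first show that the left ideals $A_\Delta^k\Xi$ form a coherent system. Only condition (1) needs proof. Given a cut of $\Delta$, suppose that $h=q_+\Xi=q_-\Xi$, with $q_+$ over $A_+$ and $q_-$ over $A_-$. By Proposition \ref{glue}, the kernel of $\Xi$ over $A_\pm$ is generated by the rows of a matrix $\Psi$ over $A_\Delta$. Using Lemma \ref{cut}, write $q_+-q_-=(a_++a_-)\Psi$. Then $q=q_+-a_+\Psi$ is a row over $A_\Delta$, and $h=q\Xi$.

By Proposition \ref{local} and Lemma \ref{compact}, there is a finite column $\Xi$ of elements of $I$ such that $I\subseteq A_\Delta^k\Xi$ locally on $\Gamma_0$. Induction on cuts shows that $\Xi$ generates $I$.

Proposition \ref{glue} now gives a frame $(\Phi,D_0)$ for this system that is exact at $\Gamma_0$, say with the set $Q_0$. Choose $e\in Q_0+D_0$, so that $D\subseteq(D-e)+Q_0+D_0$. The theorem holds with the entries of $\Phi$ as the $f_j$, and with $Q=Q_0-e$.
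\end{proof}

\section{From groups to monoids}

In this section $R$ is left noetherian, and every admissible congruence on $M^\infty$ is uniformly finitely generated. In particular, Lemma \ref{acc} applies. Uniform finite generation of the Rees congruences gives the following.
\begin{itemize}
\item[$(*)$] Each ideal $\mathfrak a$ of $M$ has a finite subset $U$ such that every support contained in $\mathfrak a$ lies in $U+T$ for some support $T$.
\end{itemize}

Let $F$ be a face of $M$, let $G$ be its group of differences, and let $\pi:F\to G$ be the natural map. Put $N=\pi(F)$ and
$$P=\sqrt{\{\pi(d) : d\in F,\ a<a+d\text{ for some }a\in F\}}.$$
This set is closed under addition. It omits $0$: if $\pi(d)=0$, then $m+d=m$ for some $m$, and $a<a+d$ would give $a+m<a+m$. Let $\W$ consist of the subsets of the sets $z+\pi(S)$, where $z\in G$ and $S\subseteq F$ is a support.

\begin{lemma}
\label{face}
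The family $\W$ is a tame support system for $(G,P)$, and $\pi$ has finite fibres on each support in $F$.
\end{lemma}

\begin{proof}
By Lemma \ref{acc}(1), a sequence of distinct elements of a support $S\subseteq F$ has terms $a_i<a_j=a_i+d$ with $i<j$, and then $\pi(a_j)-\pi(a_i)\in P$. Thus $\pi$ has finite fibres on $S$, and $\pi(S)$ is a support. It is clear that $\W$ contains the finite sets and is closed under subsets, finite unions and sums.

Let $Y=z+\pi(S)\subseteq P$. There is a finite set $E\subseteq S$ such that every other element of $S$ has the form $a+d>a$ with $a\in E$. For $a\in E$, let $D_a=\{d\in F : a<a+d\in S\}$, and well-quasi-order it by comparing the elements $a+d$. Increasing a letter of a word $d_1\dots d_n$ over $D_a$, or inserting a letter, does not decrease $a+d_1+\dots+d_n$. By Higman's lemma on words \cite{Higman}, $a+\langle D_a\rangle$ is a support, so $\pi\langle D_a\rangle\in\W$. Also $\langle y\rangle\in\W$ for each $y\in P$, by the definition of $P$. Hence
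$$\langle Y\rangle\subseteq\sum_{a\in E}\bigl(\langle z+\pi(a)\rangle+\pi\langle D_a\rangle\bigr)\in\W.$$

Now let $H$ be a subgroup of $G$ disjoint from $P$. Let $\rho_H$ be the congruence whose classes are $M^\infty\setminus F$ and the non-empty preimages of the cosets of $H$. It is admissible by Lemma \ref{acc}(2), so it is uniformly generated by a finite set $X$. The elements $\pi(u)-\pi(v)$, for $(u,v)\in X\cap(F\times F)$, generate $H$.

Let $(a_i)$ and $(b_i)$ be $\W$-summable with $a_i-b_i\in H$. Lift both families, after a common translation, to a support in $F$. Applying $\pi$ to the $X$-sequences given by uniformity, we obtain paths from $a_i$ to $b_i$, with steps in a finite subset of $H$, all lying in one member of $\W$. That member meets each coset of $H$ in a finite set, so each coset contains only finitely many of the paths. Hence the paths are $\W$-summable.
\end{proof}

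Let $B$ be the subring of $R[[\W]]$ consisting of the series supported in $N$.

\begin{lemma}
\label{bounded}
The map $\sum_{a\in M}r_ax^a\mapsto\sum_{a\in F}r_ax^{\pi(a)}$ is a surjective homomorphism $R[[M]]\to B$. For every left ideal $I$ of $B$, there exist $s\in F$ and a finitely generated left ideal $I_0$ with $x^{\pi(s)}I\subseteq I_0\subseteq I$.
\end{lemma}

\begin{proof}
By Lemma \ref{face}, the map is a well-defined homomorphism. Let $Y\in\W$ with $Y\subseteq N$. Then $Y+\pi(m)=\pi(S)$ for some $m\in F$ and some support $S\subseteq F$. Apply $(*)$ to the ideal $(M\setminus F)\cup\pi^{-1}(\pi(m)+N)$. We obtain $S\subseteq U+T$, where we may take $U,T\subseteq F$. Since $\pi(U)=\pi(m)+\pi(U')$ for a finite set $U'\subseteq F$, we have $Y\subseteq\pi(U'+T)$. This proves surjectivity.

The monoid $N$ is cancellative and satisfies the ascending chain condition on ideals. It is therefore generated by its units together with finitely many generators of its ideal of non-units. By Gordan's lemma, applied modulo the units, $\sqrt N$ is a finite union of translates of $N$. Hence $n_0+\sqrt N\subseteq N$ for some $n_0\in N$.

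Apply Theorem \ref{groups} to the left ideal $R[[\W]]I$, obtaining the $f_j$ and $Q$. Every series in $R[[\W]]$ is carried into $B$ by some $x^n$ with $n\in N$. So we may choose $n_1\in N$ such that $x^{n_1}f_j\in I$ for all $j$ and $n_1+Q\subseteq N$. Let $I_0$ be generated by the $x^{n_1}f_j$.

Each $h\in I$ lies in $A_{\Gamma_0}(D)$ for some finite $D\subseteq N$. Thus $h=\sum_jq_jf_j$, with the $q_j$ supported in $[D+Q]_{\Gamma_0}$. As $\Gamma_0\subseteq\sqrt N$, we have $n_1+[D+Q]_{\Gamma_0}\subseteq\sqrt N$. Therefore $x^{n_0+2n_1}h\in I_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Proposition \ref{necessity}, it remains to prove that (3) implies (1). Suppose that $A=R[[M]]$ is not left noetherian. Choose an admissible congruence $\rho$ maximal such that $A'=A/J_\rho$ is not left noetherian. Let $F\neq\emptyset$ be the set of elements not related to $\infty$.

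For $m\in F$ we have $J_{\rho[m]}=J_\rho+x^mA$. Indeed, an element of $J_{\rho[m]}$ is the sum of an element of $J_\rho$ and a series supported in the $\rho[m]$-class of $\infty$. By $(*)$, the latter is a finite $A$-combination of monomials from that class, and each such monomial lies in $J_\rho+x^mA$. Consequently $A'/x^mA'$ is left noetherian. By (\ref{colon}), $x^mA'\cong A/J_{\rho:m}$ as left modules. This module cannot be noetherian, so $\rho:m=\rho$.

Thus $\rho$ is prime, and $x^m$ is not a zero divisor in $A'$ for any $m\in F$. Since $F/\rho$ is cancellative, $A'$ is a quotient of the ring $B$ associated with $F$. Let $I$ be a left ideal of $A'$. By Lemma \ref{bounded}, $x^sI\subseteq I_0\subseteq I$ for some $s\in F$ and some finitely generated $I_0$. Now $x^sI/x^sI_0$ is a submodule of $I_0/x^sI_0$, which is finitely generated over the left noetherian ring $A'/x^sA'$. Hence $x^sI$ is finitely generated, and so is $I\cong x^sI$. This contradicts the choice of $\rho$.
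\end{proof}

\section{Partially ordered groups}

We finish by applying the criterion to groups. Say that $M$ has the {\em basis property} if it satisfies the conditions of Theorem \ref{main}. If $M=G$ is a group, the admissible congruences are the universal one and those given by the cosets of a subgroup that is an antichain. The universal congruence is uniformly generated by $(0,\infty)$. We therefore have:

\begin{corollary}
\label{pogroup}
A partially ordered abelian group has the basis property if and only if every antichain subgroup $H$ has a finite symmetric generating set $X$ with the following property. For each support $S$ there is a support $T$ such that any two points of $S$ in the same coset of $H$ are joined by a path in $T$ with steps in $X$.
\end{corollary}

A partially ordered group is {\em unperforated} if $nz\geq0$ with $n\geq1$ implies $z\geq0$.

\begin{corollary}
\label{cyclic}
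An unperforated group whose antichain subgroups are all cyclic has the basis property.
\end{corollary}

\begin{proof}
Let $H=\Z g$, let $S$ be a support, and put $T=(S+\N g)\cap(S-\N g)$. It suffices to show that $T$ is a support. Given a sequence $y_i=a_i+k_ig=b_i-l_ig$ in $T$, choose $i<j$ with $a_i\leq a_j$, $b_i\leq b_j$, $k_i\leq k_j$ and $l_i\leq l_j$. Then $z=y_j-y_i$ satisfies $z\geq kg$ and $z\geq-lg$ for some $k,l\geq0$. If $k=l=0$, then $z\geq0$. Otherwise $(k+l)z\geq0$, and again $z\geq0$.
\end{proof}

In particular, $\Z^2$ has the basis property for every non-trivial unperforated order. The next example shows that this does not extend to all orders, so that finite generation of $M$ is not sufficient.

\begin{ex}
For $b\in\Z$, let $w(b)$ be the least number of terms $\pm2^k$, $k\in\N$, with sum $b$. This function is subadditive and unbounded. Order $\Z^2$ by declaring $(a,b)>0$ when $a\geq\max\{1,w(b)\}$. The subgroup $\{0\}\times\Z$ is an antichain.

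Choose $0<c_n<2^{k_n}$ with $w(c_n)>3n$. The sequences $(2n,0)$ and $(2n,2^{k_n})$ are both increasing, and any path joining their $n$th terms by steps $(0,\pm1)$ passes through $(2n,c_n)$. A support has finitely many minimal elements, so $w(b)-a$ is bounded above on it. Hence these paths cannot lie in a support, and $\mathbb{C}[[\Z^2]]$ is not noetherian for this order.
\end{ex}

For products of two archimedean groups, the criterion becomes arithmetic.

\begin{thm}
\label{product}
Let $G_1$ and $G_2$ be subgroups of $\mathbb{R}$. Then $G_1\times G_2$, with the product order, has the basis property if and only if $G_1\cap cG_2$ is cyclic for every real $c>0$, where $cG_2=\{cz : z\in G_2\}$.
\end{thm}

\begin{proof}
A subgroup spanning $\mathbb{R}^2$ meets the positive quadrant. The antichain subgroups are therefore those contained in a line $\{(z,-z/c) : z\in\mathbb{R}\}$ with $c>0$. The points of $G_1\times G_2$ on this line form a group isomorphic to $G_1\cap cG_2$.

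($\Leftarrow$) This is Corollary \ref{cyclic}.

($\Rightarrow$) After rescaling $G_2$, suppose that $G_1\cap G_2$ is not cyclic. It then contains a sequence $\varepsilon_n$ decreasing strictly to $0$. The sequences $a_n=(-\varepsilon_n,-2\varepsilon_n)$ and $b_n=(-2\varepsilon_n,-\varepsilon_n)$ are increasing. By Corollary \ref{pogroup}, there are paths from $a_n$ to $b_n$ inside one support $T$, whose steps have the form $(t,-t)$ with $t$ in a finite set.

The closures $T_1,T_2$ of the two projections of $T$ are well-ordered. Hence $Z=T_1\cap(-T_2)$ is finite, and it contains $0$. The $n$th path lies in $T_1\times T_2$, on the line where the coordinates sum to $-3\varepsilon_n$. By compactness, the distance from its first coordinates to $Z$ tends uniformly to $0$ as $n\to\infty$.

Only finitely many steps are available. So, for large $n$, a step from near $z\in Z$ to near $z'\in Z$ has first coordinate exactly $z'-z$. The difference between the first coordinate and the nearest point of $Z$ is therefore constant along the path. But it equals $-\varepsilon_n$ at $a_n$ and $-2\varepsilon_n$ at $b_n$, a contradiction.
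\end{proof}

\begin{ex}
Let $\alpha$ and $\beta$ be irrational, and let $G=(\Z+\Z\alpha)\times(\Z+\Z\beta)$, a lattice-ordered group isomorphic to $\Z^4$. By Theorem \ref{product}, the ring $\mathbb{C}[[G]]$ is noetherian if and only if $\beta$ is not the image of $\alpha$ under a fractional linear transformation with rational coefficients. Thus it is noetherian for $(\alpha,\beta)=(\sqrt2,\sqrt3)$, but not for $(\alpha,\beta)=(\sqrt2,\sqrt2)$.
\end{ex}

The proof of Lemma \ref{fg} works for any non-zero coefficient ring, so finite generation of the admissible congruences is always necessary. Largeness of the field was used only to obtain uniformity, and we do not know whether it can be dispensed with.

\begin{prob}
Let $K$ be a prime field. If $K[[M]]$ is noetherian, must $M$ have the basis property?
\end{prob}

\end{document}
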